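\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\calclayout

\newcommand{\Zz}{\mathbb Z}
\newcommand{\squ}{\preceq}
\newcommand{\nor}{\trianglelefteq}
\DeclareMathOperator{\obs}{Obs}
\DeclareMathOperator{\krn}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\infl}{Inf}
\DeclareMathOperator{\defl}{Def}
\DeclareMathOperator{\defres}{Defres}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cQ{\mathcal{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Obstructions for gluing in the Dade group]{A direct calculation of the
obstructions for gluing in the Dade group}
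\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Co\c skun and Yal\c c\i n that determines
the obstruction group of the gluing problem for the Dade group of a $p$-group,
$p$ odd. Starting from the presentation of the Dade group by superclass functions,
we normalize lifts so that they become unique, and hence glue. This solves the
problem away from an explicit set of subgroups of order $p$, and the obstruction
group can then be read off. No higher limits are needed. We also give short proofs
of the two general theorems of the same authors, which identify obstruction groups
with cohomology groups of categories.
\end{abstract}

\maketitle

\section{Introduction and definitions}

A \emph{biset functor} over a commutative ring $R$ assigns an $R$-module $F(G)$ to
each finite group $G$, together with induction, restriction, inflation, deflation,
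and isomorphism maps that compose as the corresponding bisets do \cite{Bouc-Book}.
If it is defined on $p$-groups only, it is called a \emph{$p$-biset functor}. The
example that concerns us is the Dade group $D$ of endo-permutation modules over a
field of odd characteristic $p$.

A \emph{section} of $G$ is a pair $(U,V)$ with $V\nor U\le G$. Restriction to $U$
followed by deflation to $U/V$ is written $\defres^G_{U/V}$. For subgroups $Q$ and
$H$ of $G$ and for $x\in F(G)$, we put
\[
W_G(H)=N_G(H)/H,\qquad N_G(Q,H)=N_G(Q)\cap N_G(H),\qquad x_H=\defres^G_{W_G(H)}x .
\]

\begin{defn}\label{def:Gluing}
A \textbf{gluing datum} for $F(G)$ is a family $u=(u_H)_{1<H\le G}$, with
$u_H\in F(W_G(H))$, such that
\begin{enumerate}
\item[(i)] ${}^gu_H=u_{{}^gH}$ for all $g\in G$, and
\item[(ii)] $\defres^{W_G(Q)}_{N_G(Q,H)/H}u_Q=\res^{W_G(H)}_{N_G(Q,H)/H}u_H$
whenever $1\ne Q\nor H$.
\end{enumerate}
The map $r^F_G\colon x\mapsto (x_H)_{1<H\le G}$ sends $F(G)$ to the module of gluing
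data. Its cokernel is the \textbf{obstruction group} $\obs(F(G))$.
\end{defn}

Let $G$ be a $p$-group with $p$ odd, and let $\cA_{\ge2}(G)$ be the poset of its
elementary abelian subgroups of rank at least $2$. Bouc and Th\'evenaz
\cite{BT-Glue} solved the gluing problem for the torsion part of $D(G)$. Bouc
\cite{Bouc-Glue} embedded $\obs(D(G))$ in a first cohomology group of
$\cA_{\ge2}(G)$ defined by invariant cocycles, and Co\c skun \cite{Coskun} treated
superclass functions and Borel--Smith functions. The group $\obs(D(G))$ was finally
determined by Co\c skun and Yal\c c\i n \cite{CY}, by means of an obstruction
theory based on the following category. Our main purpose is to obtain their result
on $D$ by a direct argument, but we reprove all three theorems stated in the
introduction of \cite{CY}.

\begin{defn}\label{def:Category}
Write $(U,V)\squ(U',V')$ if $V'\le V\le U\le U'$. The \textbf{orbit category of
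sections} $\cD_G$ has the sections of $G$ as objects. A morphism
$(U,V)\to(U',V')$ is a coset $U'g$ with ${}^g(U,V)\squ(U',V')$, and morphisms are
composed by multiplying representatives. The full subcategory on the sections with
$V\neq1$ is $\cD_G^*$.
\end{defn}

An $R\cD_G$-module is a contravariant functor from $\cD_G$ to $R$-modules, and its
value at $(U,V)$ is written $F(U/V)$. Biset functors, and the destriction functors
of \cite{CY}, give such modules: $U'g$ acts as $\defres$ followed by conjugation by
$g^{-1}$. Definition \ref{def:Gluing} makes sense for every $R\cD_G$-module. Let
$T_0$ be the quotient of the constant functor $\underline R$ that has value $R$
where $V=1$ and value $0$ elsewhere.

\begin{thm}[{\cite[Theorem 1.3]{CY}}]\label{thm:Ext}
Let $G$ be a finite group and $F$ an $R\cD_G$-module. The module of gluing data for
$F(G)$ is isomorphic to $\varprojlim_{\cD_G^*}F$, and
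\[
\krn r^F_G\cong\Hom_{R\cD_G}(T_0,F),\qquad \obs(F(G))\cong\ext^1_{R\cD_G}(T_0,F).
\]
\end{thm}

The \emph{Quillen category} $\cA_p(G)$ consists of the nontrivial elementary
abelian $p$-subgroups of $G$ and the homomorphisms between them that are induced by
conjugation. It carries the covariant functor $\overline F(E)=F(C_G(E)/E)$. For
both $\cD_G^*$ and $\cA_p(G)$, cohomology means
$H^*=\ext^*(\underline R,-)$, and $\defres$ gives a map $F(G)\to H^0$. The
\emph{reduced} groups $\widetilde H^{-1}$ and $\widetilde H^0$ are the kernel and
cokernel of this map, and $\widetilde H^n=H^n$ for $n\ge1$.

\begin{thm}[{\cite[Theorem 1.4]{CY}}]\label{thm:Quillen}
Let $G$ be a $p$-group, for any prime $p$, and let $F$ be an $R\cD_G$-module. Then
$\widetilde H^*(\cD_G^*;F)\cong\widetilde H^*(\cA_p(G);\overline F)$. In
particular, $\obs(F(G))\cong\widetilde H^0(\cA_p(G);\overline F)$.
\end{thm}

Theorem \ref{thm:Ext} is formal, and we prove it essentially as in \cite{CY}.
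Theorem \ref{thm:Quillen} is obtained there from two applications of a theorem of
Jackowski and S{\l}omi\'nska. We show that it follows from a single adjunction.
The substantial result is the third one.

\begin{thm}[{\cite[Theorem 1.5]{CY}}]\label{thm:Dade}
For $p$ odd and every $p$-group $G$, there is an exact sequence
\[
0\to\obs(D(G))\to H^1(\cA_{\ge2}(G)/G;\Zz)\to H^1(\cA_{\ge2}(G)/G;\Zz/2)
\]
in which the last map is reduction modulo $2$.
\end{thm}

The proof in \cite{CY} uses Theorem \ref{thm:Quillen}, Oliver's complex of
Steinberg modules, the exact sequences of Hambleton, Taylor, and Williams for
rhetorical functors, a base change spectral sequence, and calculations of higher
limits for several auxiliary functors. Our proof uses none of these. The only fact
about the Dade group that it needs is the presentation by superclass functions
(Theorem \ref{thm:BY}), which is an input to \cite{CY} as well.

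Put $T(P)=\krn r^D_P$, and let $\Omega_P\in T(P)$ be the class of the augmentation
ideal of a nontrivial $p$-group $P$. By a result of Puig, $T(P)$ is the group of
endo-trivial modules (see \cite[Section 2]{Bouc-Glue}), although we will not use
this. We deduce Theorem \ref{thm:Dade} from the following explicit formula.

\begin{thm}\label{thm:Formula}
Let $G$ be a noncyclic $p$-group with $p$ odd, and let $K\cong C_p\times C_p$ be a
normal subgroup of $G$. Then
\[
\obs(D(G))\cong\bigoplus_{C}T(W_G(C))/\langle\Omega_{W_G(C)}\rangle ,
\]
where $C$ runs over the subgroups of order $p$ that do not centralize $K$, up to
conjugacy.
\end{thm}

The idea is that an element of the Dade group has at most one lift to a superclass
function that vanishes on all subgroups meeting $K$ nontrivially. Local lifts of
this kind are therefore compatible with one another.

Several ingredients come from earlier work. The subgroup $K$, and the reduction to
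the groups $W_G(C)$, appear in the calculation of higher limits in
\cite[Sections 6 and 7]{CY}. Lemmas \ref{lem:AlongK} and \ref{lem:Unique} are
elementary counterparts of the surjectivity and the injectivity in the exact
sequences of \cite{HTW}. The use of superclass functions for gluing, and for
calculating $T(P)$, is due to Co\c skun \cite{Coskun}. The structure of $T(P)$ is
due to Alperin \cite{Alperin} and to Carlson and Th\'evenaz \cite{CT}. Proposition
\ref{pro:Orbit} is an orbit space version of the decomposition of $\cA_{\ge2}(P)$
by Bouc and Th\'evenaz \cite{BT-Poset}, and a form of it is used in \cite{CY}. We
prove each of these facts in the form in which we need it.

The paper is organized as follows: Section \ref{sect:Quillen} contains the proofs
of Theorems \ref{thm:Ext} and \ref{thm:Quillen}, and is not used afterwards. In
Section \ref{sect:Lifts} we construct the normalized lifts. In Section
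\ref{sect:Gluing} we glue them and prove Theorem \ref{thm:Formula}. In Section
\ref{sect:Orbit} we calculate the cohomology of $\cA_{\ge2}(G)/G$ and prove Theorem
\ref{thm:Dade}.

\section{Obstruction groups and the Quillen category}\label{sect:Quillen}

In this section we prove the two general theorems. Both are applications of the
Yoneda lemma.

\begin{proof}[Proof of Theorem \ref{thm:Ext}]
An element $(x_{U,V})$ of $\varprojlim_{\cD_G^*}F$ gives the gluing datum
$u_H=x_{N_G(H),H}$. Conversely, given a gluing datum $u$, put
$x_{U,V}=\res^{W_G(V)}_{U/V}u_V$. This family is invariant under conjugation by
(i). If $(U,V)\squ(U',V')$ with $V'\ne1$, then $V'\nor V$ and $U\le N_G(V',V)$.
Restricting (ii) to $U/V$ gives $\defres^{U'/V'}_{U/V}x_{U',V'}=x_{U,V}$. The two
constructions are inverse to each other, because $(U,V)\squ(N_G(V),V)$.

The object $(G,1)$ is terminal in $\cD_G$. Hence $\underline R$ is projective and
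$\Hom(\underline R,F)=F(G)$. Let $J$ be the kernel of $\underline R\to T_0$. Every
section that maps to an object of $\cD_G^*$ lies in $\cD_G^*$, so
$\Hom(J,F)=\varprojlim_{\cD_G^*}F$. With these identifications,
$\Hom(\underline R,F)\to\Hom(J,F)$ is the map $r^F_G$. Now apply $\Hom(-,F)$ to
$0\to J\to\underline R\to T_0\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Quillen}]
Define contravariant functors $j\colon\cA_p(G)\to\cD_G^*$ and
$\lambda\colon\cD_G^*\to\cA_p(G)$ by
\[
j(E)=(C_G(E),E),\qquad \lambda(U,V)=\{v\in V\cap Z(U)\mid v^p=1\}.
\]
On morphisms, both functors match the coset of $g$ with the map
$e\mapsto g^{-1}eg$. The group $\lambda(U,V)$, which also occurs in
\cite[Section 4]{CY}, is nontrivial because $V$ is a nontrivial normal subgroup of
the $p$-group $U$. We have $\lambda j=\mathrm{id}$ and $Fj=\overline F$. Moreover,
${}^g(U,V)\squ j(E)$ if and only if $g^{-1}Eg\le\lambda(U,V)$. This gives a natural
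bijection
\[
\Hom_{\cD_G^*}\bigl((U,V),j(E)\bigr)\cong\Hom_{\cA_p(G)}\bigl(E,\lambda(U,V)\bigr).
\]

Resolve the constant functor on $\cA_p(G)$ by a complex $P_*$ of direct sums of
functors $R\Hom(E,-)$. By the bijection, $P_*\lambda$ resolves the constant functor
on $\cD_G^*$ by direct sums of the projective functors $R\Hom(-,j(E))$. Restriction
along $j$ is a map of complexes
\[
\Hom(P_*\lambda,F)\to\Hom(P_*,\overline F).
\]
It is an isomorphism, since by the Yoneda lemma each summand $R\Hom(E,-)$
contributes $F(C_G(E)/E)$ to both sides. On $H^0$ it restricts a compatible family
to the sections $j(E)$, so it commutes with the maps from $F(G)$. This proves the
first statement, and the second follows from Theorem \ref{thm:Ext}.
\end{proof}

\section{Lifting to superclass functions}\label{sect:Lifts}

From now on $p$ is odd. For a $p$-group $P$, let $B^*(P)$ be the group of
\emph{superclass functions}, that is, of conjugation invariant functions from the
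set of subgroups of $P$ to $\Zz$. These groups form a $p$-biset functor in which
\[
(\defres^P_{U/V}f)(H/V)=f(H)\qquad\text{for }V\le H\le U .
\]
We regard a superclass function on $U/V$ as a function on the subgroups between $V$
and $U$. The subgroup $C_b(P)$ of \emph{Borel--Smith functions} is defined by the
following conditions on the sections $(U,V)$ of $P$:
\begin{align}
f(V)&\equiv f(U)\pmod 2 &&\text{if }U/V\cong C_p,\label{eqn:BS1}\\
f(V)&=\sum_{V<X<U}f(X)-pf(U) &&\text{if }U/V\cong C_p\times C_p.\label{eqn:BS2}
\end{align}

The next statement is \cite[Theorem 1.2]{BY}, combined with Bouc's theorem that
relative syzygies generate the Dade group when $p$ is odd
\cite[Theorem 12.9.10]{Bouc-Book}.

\begin{thm}[Bouc, Bouc--Yal\c c\i n]\label{thm:BY}
For $p$ odd, there is an exact sequence of $p$-biset functors
\[
0\longrightarrow C_b\longrightarrow B^*\stackrel{\Psi}{\longrightarrow}D\longrightarrow0 .
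\]
For $P\neq1$, the map $\Psi$ sends the characteristic function $\delta_1$ of the
trivial subgroup to $\Omega_P$.
\end{thm}

Let $P$ be a noncyclic $p$-group. As $p$ is odd, $P$ has a normal subgroup
$K\cong C_p\times C_p$ \cite[Theorem 5.4.10]{Gorenstein}. We fix $K$ and a subgroup
$Z\le K\cap Z(P)$ of order $p$, and we put $M=C_P(K)$. Then $M$ is normal of index
$1$ or $p$ in $P$, and $[P,K]\le Z$. The subgroups $A_1,\dots,A_p$ of order $p$ in
$K$ other than $Z$ all have normalizer $M$. We first show that gluing along the
subgroups of $K$ is always possible.

\begin{lem}\label{lem:AlongK}
Let $F$ be a $p$-biset functor. Suppose that the elements $u_A\in F(W_P(A))$, given
for $1\ne A\le K$, satisfy {\rm(i)} and {\rm(ii)}. Then there is $x\in F(P)$ with
$x_A=u_A$ for all $1\ne A\le K$.
\end{lem}

\begin{proof}
After subtracting the family defined by $\infl_{P/Z}^Pu_Z$, we may assume that
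$u_Z=0$. Then (ii) gives $u_K=0$ and $\defl^{M/A_i}_{M/K}u_{A_i}=0$. Put
$y_i=\infl_{M/A_i}^Mu_{A_i}$. The deflation of $y_i$ to $M/A_i$ is $u_{A_i}$. For
any other subgroup $B\le K$ of order $p$ we have $A_iB=K$, so
\[
\defl^M_{M/B}y_i=\infl_{M/K}^{M/B}\defl^{M/A_i}_{M/K}u_{A_i}=0 .
\]
If $M=P$, let $x=\sum_iy_i$. Otherwise $P/M$ permutes the $A_i$ regularly, and we
let $x=\ind_M^Py_1$. In both cases $\res^P_Mx=\sum_iy_i$, by (i) and the Mackey
formula, so $x_{A_i}=u_{A_i}$. Deflation by $Z$ commutes with induction from $M$,
so $x_Z=0$, and therefore $x_K=0$.
\end{proof}

\begin{defn}
A superclass function $f$ on $P$ is \textbf{normalized} (with respect to $K$) if
$f(H)=0$ whenever $H\cap K\ne1$.
\end{defn}

\begin{lem}\label{lem:Unique}
A normalized Borel--Smith function is zero. Hence $\Psi$ is injective on normalized
functions.
\end{lem}

\begin{proof}
Let $f\in C_b(P)$ be normalized, let $H\cap K=1$, and put $Q=H\cap M$. Then
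$QK=Q\times K$, and \eqref{eqn:BS2} for the section $(QK,Q)$ gives $f(Q)=0$.

Suppose that $H\ne Q$. Then $HZ/Q\cong C_p\times C_p$. The subgroups strictly
between $Q$ and $HZ$ are $QZ$ and $p$ others, one of which is $H$. The group $K$
normalizes $Q$, $QZ$, and $HZ$. It does not normalize $H$, since
$[K,H]\le K\cap H=1$ would force $H\le M$. Hence these $p$ subgroups are conjugate,
and \eqref{eqn:BS2} gives $0=f(Q)=pf(H)$.
\end{proof}

\begin{lem}\label{lem:Lift}
If $d\in D(P)$ satisfies $d_A=0$ for all $1\ne A\le K$, then $d=\Psi(f)$ for a
unique normalized function $f$.
\end{lem}

\begin{proof}
Write $d=\Psi(g)$. Then $g_A\in C_b(W_P(A))$ for $1\ne A\le K$. Lemma
\ref{lem:AlongK}, applied to $C_b$, gives $b\in C_b(P)$ with $b_A=g_A$ for all such
$A$. Put $f=g-b$. If $A=H\cap K\ne1$, then $A\le H\le N_P(A)$, so
$f(H)=f_A(H)=0$. Uniqueness is Lemma \ref{lem:Unique}.
\end{proof}

\section{Gluing endo-permutation modules}\label{sect:Gluing}

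We keep the notation $P$, $K$, $Z$, $M$. In this section we solve the gluing problem
for $D(P)$ at all subgroups that meet $M$ nontrivially, and then calculate what is
left. Let
\[
\cC=\{C\le P\mid |C|=p,\ C\not\le M\},\qquad
\cQ=\{Q\le M\mid Q\ne1,\ Q\cap K=1\},
\]
and let $[\cC]$ be a set of representatives for the conjugacy classes in $\cC$. The
subgroups $H$ with $H\cap M=1$ are the trivial subgroup and the members of $\cC$.

We use two observations. First, let $u$ be a gluing datum, and let $Q=H\cap N\ne1$
for some $N\nor P$. Then $N_P(H)\le N_P(Q)$, so (ii) says that
\begin{equation}\label{eqn:Determined}
u_H=\defres^{W_P(Q)}_{W_P(H)}u_Q .
\end{equation}
Second, let $Q\in\cQ$ and $QK\le N\le N_P(Q)$. Then $QK/Q\cong C_p\times C_p$ is
normal in $N/Q$, so Lemmas \ref{lem:Unique} and \ref{lem:Lift} apply to $N/Q$. For
$Q\le H\le N$ we have $H\cap QK=Q(H\cap K)$. Thus a function on $N/Q$ is normalized
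with respect to $QK/Q$ exactly when it vanishes at those $H$ with $H\cap K\ne1$.

\begin{pro}\label{pro:Glue}
For every gluing datum $u$ for $D(P)$, there is $d\in D(P)$ such that $d_H=u_H$
whenever $H\cap M\ne1$.
\end{pro}

\begin{proof}
By Lemma \ref{lem:AlongK} we may assume that $u_A=0$ for $1\ne A\le K$. By
\eqref{eqn:Determined}, we then have $u_H=0$ whenever $H\cap K\ne1$. Let $Q\in\cQ$.
For $1\ne A\le K$, condition (ii) shows that $(u_Q)_{QA/Q}$ is a restriction of
$u_{QA}=0$. By Lemma \ref{lem:Lift}, $u_Q=\Psi(\varphi_Q)$ for a unique normalized
$\varphi_Q\in B^*(W_P(Q))$. Define
\[
f(H)=\begin{cases}\varphi_{H\cap M}(H)&\text{if }H\cap M\in\cQ,\\
0&\text{otherwise.}\end{cases}
\]
By (i) and the uniqueness of the $\varphi_Q$, this is a superclass function on $P$.
It is normalized because $K\le M$.

We claim that $f(H)=\varphi_Q(H)$ whenever $Q\in\cQ$ and $Q\le H\le N_P(Q)$. If
$H\cap K\ne1$, both sides are zero. Otherwise $S=H\cap M$ lies in $\cQ$ and
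$Q\nor S$. The group $N=N_P(Q,S)$ contains both $H$ and $K$. The functions
$\varphi_Q$ and $\varphi_S$ restrict to normalized functions on $N/S$, and by (ii)
these have the same image in $D(N/S)$. They are equal by Lemma \ref{lem:Unique}, so
$\varphi_Q(H)=\varphi_S(H)=f(H)$.

Put $d=\Psi(f)$. The claim gives $d_Q=u_Q$ for $Q\in\cQ$. As $f$ is normalized, we
also have $d_H=0=u_H$ when $H\cap K\ne1$. Any other subgroup $H$ with $H\cap M\ne1$
has $H\cap M\in\cQ$, and then $d_H=u_H$ by \eqref{eqn:Determined}.
\end{proof}

The next lemma measures the freedom in the choice of $d$.

\begin{lem}\label{lem:Support}
The map $\Psi$ is an isomorphism from the group of superclass functions supported
on $\{1\}\cup\cC$ to the group
\[
\{d\in D(P)\mid d_H=0\text{ whenever }H\cap M\ne1\}.
\]
For such a function $f$ and for $C\in\cC$, we have
$\Psi(f)_C=f(C)\,\Omega_{W_P(C)}$.
\end{lem}

\begin{proof}
If $f$ is supported on $\{1\}\cup\cC$, then $f$ is normalized, $f_H=0$ whenever
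$H\cap M\ne1$, and $f_C=f(C)\delta_1$ for $C\in\cC$. Note that $W_P(C)\ne1$, since
it contains the image of $Z$. By Lemma \ref{lem:Unique}, only surjectivity remains
to be proved.

Given $d$, let $f$ be its normalized lift (Lemma \ref{lem:Lift}). For $Q\in\cQ$,
the function $f_Q$ is a normalized lift of $d_Q=0$, so $f_Q=0$. If $H\cap M\ne1$,
then either $H\cap K\ne1$, or $Q=H\cap M\in\cQ$ and $f(H)=f_Q(H)$. In both cases
$f(H)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Formula}]
Take $P=G$, and let $\Gamma$ be the group of gluing data supported on $\cC$. For a
family $u$ supported on $\cC$, condition (ii) says only that $(u_C)_{H/C}=0$ for
$C\in\cC$ and $C<H\le N_G(C)$, that is, $u_C\in T(W_G(C))$. Since $N_G(C)$ acts
trivially on $D(W_G(C))$, condition (i) gives
\[
\Gamma\cong\bigoplus_{C\in[\cC]}T(W_G(C)).
\]
By Proposition \ref{pro:Glue}, the map $\Gamma\to\obs(D(G))$ is surjective. By
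Lemma \ref{lem:Support}, its kernel is
$\bigoplus_{C\in[\cC]}\langle\Omega_{W_G(C)}\rangle$.
\end{proof}

The same lemma calculates the summands. For $P$ noncyclic, let $\nu(P)$ be the
number of $C\in[\cC]$ such that $W_P(C)$ is cyclic. For $P$ cyclic, put $\nu(P)=0$.

\begin{lem}\label{lem:T}
For every nontrivial $p$-group $P$, we have
$T(P)/\langle\Omega_P\rangle\cong(2\Zz)^{\nu(P)}$.
\end{lem}

\begin{proof}
Suppose that $P$ is cyclic, and let $Z$ be its subgroup of order $p$. If
$\Psi(f)\in T(P)$, then $f_Z\in C_b(P/Z)$, and $f-\infl_{P/Z}^Pf_Z$ is a multiple
of $\delta_1$. Hence $T(P)=\langle\Omega_P\rangle$.

Suppose that $P$ is noncyclic. Lemma \ref{lem:Support} identifies $T(P)$ with the
group of superclass functions $f$ supported on $\{1\}\cup\cC$ such that
$f(C)\,\Omega_{W_P(C)}=0$ for all $C\in\cC$. It identifies $\Omega_P$ with
$\delta_1$. For a nontrivial $p$-group $W$, apply \eqref{eqn:BS1} and
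\eqref{eqn:BS2} to the multiples of $\delta_1$. This shows that $\Omega_W$ has
order $2$ if $W$ is cyclic, and infinite order otherwise. So $f(1)$ is arbitrary,
$f(C)$ is an arbitrary even integer if $W_P(C)$ is cyclic, and $f(C)=0$ for the
other $C$.
\end{proof}

\section{The orbit space of elementary abelian subgroups}\label{sect:Orbit}

In this section we show that the cohomology of the orbit space decomposes over the
same set $[\cC]$. We identify a poset with its realization, and put
$\cO(P)=\cA_{\ge2}(P)/P$.
```

Note: the macro `\cO` used in the last line needs defining, so the complete source follows in final form.

```latex
\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\calclayout

\newcommand{\Zz}{\mathbb Z}
\newcommand{\squ}{\preceq}
\newcommand{\nor}{\trianglelefteq}
\DeclareMathOperator{\obs}{Obs}
\DeclareMathOperator{\krn}{Ker}
\DeclareMathOperator{\Hom}{Hom}
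\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\infl}{Inf}
\DeclareMathOperator{\defl}{Def}
\DeclareMathOperator{\defres}{Defres}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Obstructions for gluing in the Dade group]{A direct calculation of the
obstructions for gluing in the Dade group}

\begin{abstract}
We give a short proof of the theorem of Co\c skun and Yal\c c\i n that determines
the obstruction group of the gluing problem for the Dade group of a $p$-group,
$p$ odd. Starting from the presentation of the Dade group by superclass functions,
we normalize lifts so that they become unique, and hence glue. This solves the
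problem away from an explicit set of subgroups of order $p$, and the obstruction
group can then be read off. No higher limits are needed. We also give short proofs
of the two general theorems of the same authors, which identify obstruction groups
with cohomology groups of categories.
\end{abstract}

\maketitle

\section{Introduction and definitions}

A \emph{biset functor} over a commutative ring $R$ assigns an $R$-module $F(G)$ to
each finite group $G$, together with induction, restriction, inflation, deflation,
and isomorphism maps that compose as the corresponding bisets do \cite{Bouc-Book}.
If it is defined on $p$-groups only, it is called a \emph{$p$-biset functor}. The
example that concerns us is the Dade group $D$ of endo-permutation modules over a
field of odd characteristic $p$.

A \emph{section} of $G$ is a pair $(U,V)$ with $V\nor U\le G$. Restriction to $U$
followed by deflation to $U/V$ is written $\defres^G_{U/V}$. For subgroups $Q$ and
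$H$ of $G$ and for $x\in F(G)$, we put
\[
W_G(H)=N_G(H)/H,\qquad N_G(Q,H)=N_G(Q)\cap N_G(H),\qquad x_H=\defres^G_{W_G(H)}x .
\]

\begin{defn}\label{def:Gluing}
A \textbf{gluing datum} for $F(G)$ is a family $u=(u_H)_{1<H\le G}$, with
$u_H\in F(W_G(H))$, such that
\begin{enumerate}
\item[(i)] ${}^gu_H=u_{{}^gH}$ for all $g\in G$, and
\item[(ii)] $\defres^{W_G(Q)}_{N_G(Q,H)/H}u_Q=\res^{W_G(H)}_{N_G(Q,H)/H}u_H$
whenever $1\ne Q\nor H$.
\end{enumerate}
The map $r^F_G\colon x\mapsto (x_H)_{1<H\le G}$ sends $F(G)$ to the module of gluing
data. Its cokernel is the \textbf{obstruction group} $\obs(F(G))$.
\end{defn}

Let $G$ be a $p$-group with $p$ odd, and let $\cA_{\ge2}(G)$ be the poset of its
elementary abelian subgroups of rank at least $2$. Bouc and Th\'evenaz
\cite{BT-Glue} solved the gluing problem for the torsion part of $D(G)$. Bouc
\cite{Bouc-Glue} embedded $\obs(D(G))$ in a first cohomology group of
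$\cA_{\ge2}(G)$ defined by invariant cocycles, and Co\c skun \cite{Coskun} treated
superclass functions and Borel--Smith functions. The group $\obs(D(G))$ was finally
determined by Co\c skun and Yal\c c\i n \cite{CY}, by means of an obstruction
theory based on the following category. Our main purpose is to obtain their result
on $D$ by a direct argument, but we reprove all three theorems stated in the
introduction of \cite{CY}.

\begin{defn}\label{def:Category}
Write $(U,V)\squ(U',V')$ if $V'\le V\le U\le U'$. The \textbf{orbit category of
sections} $\cD_G$ has the sections of $G$ as objects. A morphism
$(U,V)\to(U',V')$ is a coset $U'g$ with ${}^g(U,V)\squ(U',V')$, and morphisms are
composed by multiplying representatives. The full subcategory on the sections with
$V\neq1$ is $\cD_G^*$.
\end{defn}

An $R\cD_G$-module is a contravariant functor from $\cD_G$ to $R$-modules, and its
value at $(U,V)$ is written $F(U/V)$. Biset functors, and the destriction functors
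of \cite{CY}, give such modules: $U'g$ acts as $\defres$ followed by conjugation by
$g^{-1}$. Definition \ref{def:Gluing} makes sense for every $R\cD_G$-module. Let
$T_0$ be the quotient of the constant functor $\underline R$ that has value $R$
where $V=1$ and value $0$ elsewhere.

\begin{thm}[{\cite[Theorem 1.3]{CY}}]\label{thm:Ext}
Let $G$ be a finite group and $F$ an $R\cD_G$-module. The module of gluing data for
$F(G)$ is isomorphic to $\varprojlim_{\cD_G^*}F$, and
\[
\krn r^F_G\cong\Hom_{R\cD_G}(T_0,F),\qquad \obs(F(G))\cong\ext^1_{R\cD_G}(T_0,F).
\]
\end{thm}

The \emph{Quillen category} $\cA_p(G)$ consists of the nontrivial elementary
abelian $p$-subgroups of $G$ and the homomorphisms between them that are induced by
conjugation. It carries the covariant functor $\overline F(E)=F(C_G(E)/E)$. For
both $\cD_G^*$ and $\cA_p(G)$, cohomology means
$H^*=\ext^*(\underline R,-)$, and $\defres$ gives a map $F(G)\to H^0$. The
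\emph{reduced} groups $\widetilde H^{-1}$ and $\widetilde H^0$ are the kernel and
cokernel of this map, and $\widetilde H^n=H^n$ for $n\ge1$.

\begin{thm}[{\cite[Theorem 1.4]{CY}}]\label{thm:Quillen}
Let $G$ be a $p$-group, for any prime $p$, and let $F$ be an $R\cD_G$-module. Then
$\widetilde H^*(\cD_G^*;F)\cong\widetilde H^*(\cA_p(G);\overline F)$. In
particular, $\obs(F(G))\cong\widetilde H^0(\cA_p(G);\overline F)$.
\end{thm}

Theorem \ref{thm:Ext} is formal, and we prove it essentially as in \cite{CY}.
Theorem \ref{thm:Quillen} is obtained there from two applications of a theorem of
Jackowski and S{\l}omi\'nska. We show that it follows from a single adjunction.
The substantial result is the third one.

\begin{thm}[{\cite[Theorem 1.5]{CY}}]\label{thm:Dade}
For $p$ odd and every $p$-group $G$, there is an exact sequence
\[
0\to\obs(D(G))\to H^1(\cA_{\ge2}(G)/G;\Zz)\to H^1(\cA_{\ge2}(G)/G;\Zz/2)
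\]
in which the last map is reduction modulo $2$.
\end{thm}

The proof in \cite{CY} uses Theorem \ref{thm:Quillen}, Oliver's complex of
Steinberg modules, the exact sequences of Hambleton, Taylor, and Williams for
rhetorical functors, a base change spectral sequence, and calculations of higher
limits for several auxiliary functors. Our proof uses none of these. The only fact
about the Dade group that it needs is the presentation by superclass functions
(Theorem \ref{thm:BY}), which is an input to \cite{CY} as well.

Put $T(P)=\krn r^D_P$, and let $\Omega_P\in T(P)$ be the class of the augmentation
ideal of a nontrivial $p$-group $P$. By a result of Puig, $T(P)$ is the group of
endo-trivial modules (see \cite[Section 2]{Bouc-Glue}), although we will not use
this. We deduce Theorem \ref{thm:Dade} from the following explicit formula.

\begin{thm}\label{thm:Formula}
Let $G$ be a noncyclic $p$-group with $p$ odd, and let $K\cong C_p\times C_p$ be a
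normal subgroup of $G$. Then
\[
\obs(D(G))\cong\bigoplus_{C}T(W_G(C))/\langle\Omega_{W_G(C)}\rangle ,
\]
where $C$ runs over the subgroups of order $p$ that do not centralize $K$, up to
conjugacy.
\end{thm}

The idea is that an element of the Dade group has at most one lift to a superclass
function that vanishes on all subgroups meeting $K$ nontrivially. Local lifts of
this kind are therefore compatible with one another.

Several ingredients come from earlier work. The subgroup $K$, and the reduction to
the groups $W_G(C)$, appear in the calculation of higher limits in
\cite[Sections 6 and 7]{CY}. Lemmas \ref{lem:AlongK} and \ref{lem:Unique} are
elementary counterparts of parts of the exact sequences of \cite{HTW}. The use of
superclass functions for gluing, and for calculating $T(P)$, is due to Co\c skun
\cite{Coskun}. The structure of $T(P)$ is due to Alperin \cite{Alperin} and to
Carlson and Th\'evenaz \cite{CT}. Proposition \ref{pro:Orbit} is an orbit space
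version of the decomposition of $\cA_{\ge2}(P)$ by Bouc and Th\'evenaz
\cite{BT-Poset}, and a form of it is used in \cite{CY}. We prove each of these
facts in the form in which we need it.

The paper is organized as follows: Section \ref{sect:Quillen} contains the proofs
of Theorems \ref{thm:Ext} and \ref{thm:Quillen}, and is not used afterwards. In
Section \ref{sect:Lifts} we construct the normalized lifts. In Section
\ref{sect:Gluing} we glue them and prove Theorem \ref{thm:Formula}. In Section
\ref{sect:Orbit} we calculate the cohomology of $\cA_{\ge2}(G)/G$ and prove Theorem
\ref{thm:Dade}.

\section{Obstruction groups and the Quillen category}\label{sect:Quillen}

In this section we prove the two general theorems. Both are applications of the
Yoneda lemma.

\begin{proof}[Proof of Theorem \ref{thm:Ext}]
An element $(x_{U,V})$ of $\varprojlim_{\cD_G^*}F$ gives the gluing datum
$u_H=x_{N_G(H),H}$. Conversely, given a gluing datum $u$, put
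$x_{U,V}=\res^{W_G(V)}_{U/V}u_V$. This family is invariant under conjugation by
(i). If $(U,V)\squ(U',V')$ with $V'\ne1$, then $V'\nor V$ and $U\le N_G(V',V)$.
Restricting (ii) to $U/V$ gives $\defres^{U'/V'}_{U/V}x_{U',V'}=x_{U,V}$. The two
constructions are inverse to each other, because $(U,V)\squ(N_G(V),V)$.

The object $(G,1)$ is terminal in $\cD_G$. Hence $\underline R$ is projective and
$\Hom(\underline R,F)=F(G)$. Let $J$ be the kernel of $\underline R\to T_0$. Every
section that maps to an object of $\cD_G^*$ lies in $\cD_G^*$, so
$\Hom(J,F)=\varprojlim_{\cD_G^*}F$. With these identifications,
$\Hom(\underline R,F)\to\Hom(J,F)$ is the map $r^F_G$. Now apply $\Hom(-,F)$ to
$0\to J\to\underline R\to T_0\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Quillen}]
Define contravariant functors $j\colon\cA_p(G)\to\cD_G^*$ and
$\lambda\colon\cD_G^*\to\cA_p(G)$ by
\[
j(E)=(C_G(E),E),\qquad \lambda(U,V)=\{v\in V\cap Z(U)\mid v^p=1\}.
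\]
On morphisms, both functors match the coset of $g$ with the map
$e\mapsto g^{-1}eg$. The group $\lambda(U,V)$, which also occurs in
\cite[Section 4]{CY}, is nontrivial because $V$ is a nontrivial normal subgroup of
the $p$-group $U$. We have $\lambda j=\mathrm{id}$ and $Fj=\overline F$. Moreover,
${}^g(U,V)\squ j(E)$ if and only if $g^{-1}Eg\le\lambda(U,V)$. This gives a natural
bijection
\[
\Hom_{\cD_G^*}\bigl((U,V),j(E)\bigr)\cong\Hom_{\cA_p(G)}\bigl(E,\lambda(U,V)\bigr).
\]

Resolve the constant functor on $\cA_p(G)$ by a complex $P_*$ of direct sums of
functors $R\Hom(E,-)$. By the bijection, $P_*\lambda$ resolves the constant functor
on $\cD_G^*$ by direct sums of the projective functors $R\Hom(-,j(E))$. Restriction
along $j$ is a map of complexes
\[
\Hom(P_*\lambda,F)\to\Hom(P_*,\overline F).
\]
It is an isomorphism, since by the Yoneda lemma each summand $R\Hom(E,-)$
contributes $F(C_G(E)/E)$ to both sides. On $H^0$ it restricts a compatible family
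to the sections $j(E)$, so it commutes with the maps from $F(G)$. This proves the
first statement, and the second follows from Theorem \ref{thm:Ext}.
\end{proof}

\section{Lifting to superclass functions}\label{sect:Lifts}

From now on $p$ is odd. For a $p$-group $P$, let $B^*(P)$ be the group of
\emph{superclass functions}, that is, of conjugation invariant functions from the
set of subgroups of $P$ to $\Zz$. These groups form a $p$-biset functor in which
\[
(\defres^P_{U/V}f)(H/V)=f(H)\qquad\text{for }V\le H\le U .
\]
We regard a superclass function on $U/V$ as a function on the subgroups between $V$
and $U$. The subgroup $C_b(P)$ of \emph{Borel--Smith functions} is defined by the
following conditions on the sections $(U,V)$ of $P$:
\begin{align}
f(V)&\equiv f(U)\pmod 2 &&\text{if }U/V\cong C_p,\label{eqn:BS1}\\
f(V)&=\sum_{V<X<U}f(X)-pf(U) &&\text{if }U/V\cong C_p\times C_p.\label{eqn:BS2}
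\end{align}

The next statement is \cite[Theorem 1.2]{BY}, combined with Bouc's theorem that
relative syzygies generate the Dade group when $p$ is odd
\cite[Theorem 12.9.10]{Bouc-Book}.

\begin{thm}[Bouc, Bouc--Yal\c c\i n]\label{thm:BY}
For $p$ odd, there is an exact sequence of $p$-biset functors
\[
0\longrightarrow C_b\longrightarrow B^*\stackrel{\Psi}{\longrightarrow}D\longrightarrow0 .
\]
For $P\neq1$, the map $\Psi$ sends the characteristic function $\delta_1$ of the
trivial subgroup to $\Omega_P$.
\end{thm}

Let $P$ be a noncyclic $p$-group. As $p$ is odd, $P$ has a normal subgroup
$K\cong C_p\times C_p$ \cite[Theorem 5.4.10]{Gorenstein}. We fix $K$ and a subgroup
$Z\le K\cap Z(P)$ of order $p$, and we put $M=C_P(K)$. Then $M$ is normal of index
$1$ or $p$ in $P$, and $[P,K]\le Z$. The subgroups $A_1,\dots,A_p$ of order $p$ in
$K$ other than $Z$ all have normalizer $M$. We first show that gluing along the
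subgroups of $K$ is always possible.

\begin{lem}\label{lem:AlongK}
Let $F$ be a $p$-biset functor. Suppose that the elements $u_A\in F(W_P(A))$, given
for $1\ne A\le K$, satisfy {\rm(i)} and {\rm(ii)}. Then there is $x\in F(P)$ with
$x_A=u_A$ for all $1\ne A\le K$.
\end{lem}

\begin{proof}
After subtracting the family defined by $\infl_{P/Z}^Pu_Z$, we may assume that
$u_Z=0$. Then (ii) gives $u_K=0$ and $\defl^{M/A_i}_{M/K}u_{A_i}=0$. Put
$y_i=\infl_{M/A_i}^Mu_{A_i}$. The deflation of $y_i$ to $M/A_i$ is $u_{A_i}$. For
any other subgroup $B\le K$ of order $p$ we have $A_iB=K$, so
\[
\defl^M_{M/B}y_i=\infl_{M/K}^{M/B}\defl^{M/A_i}_{M/K}u_{A_i}=0 .
\]
If $M=P$, let $x=\sum_iy_i$. Otherwise $P/M$ permutes the $A_i$ regularly, and we
let $x=\ind_M^Py_1$. In both cases $\res^P_Mx=\sum_iy_i$, by (i) and the Mackey
formula, so $x_{A_i}=u_{A_i}$. Deflation by $Z$ commutes with induction from $M$,
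so $x_Z=0$, and therefore $x_K=0$.
\end{proof}

\begin{defn}
A superclass function $f$ on $P$ is \textbf{normalized} (with respect to $K$) if
$f(H)=0$ whenever $H\cap K\ne1$.
\end{defn}

\begin{lem}\label{lem:Unique}
A normalized Borel--Smith function is zero. Hence $\Psi$ is injective on normalized
functions.
\end{lem}

\begin{proof}
Let $f\in C_b(P)$ be normalized, let $H\cap K=1$, and put $Q=H\cap M$. Then
$QK=Q\times K$, and \eqref{eqn:BS2} for the section $(QK,Q)$ gives $f(Q)=0$.

Suppose that $H\ne Q$. Then $HZ/Q\cong C_p\times C_p$. The subgroups strictly
between $Q$ and $HZ$ are $QZ$ and $p$ others, one of which is $H$. The group $K$
normalizes $Q$, $QZ$, and $HZ$. It does not normalize $H$, since
$[K,H]\le K\cap H=1$ would force $H\le M$. Hence these $p$ subgroups are conjugate,
and \eqref{eqn:BS2} gives $0=f(Q)=pf(H)$.
\end{proof}

\begin{lem}\label{lem:Lift}
If $d\in D(P)$ satisfies $d_A=0$ for all $1\ne A\le K$, then $d=\Psi(f)$ for a
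unique normalized function $f$.
\end{lem}

\begin{proof}
Write $d=\Psi(g)$. Then $g_A\in C_b(W_P(A))$ for $1\ne A\le K$. Lemma
\ref{lem:AlongK}, applied to $C_b$, gives $b\in C_b(P)$ with $b_A=g_A$ for all such
$A$. Put $f=g-b$. If $A=H\cap K\ne1$, then $A\le H\le N_P(A)$, so
$f(H)=f_A(H)=0$. Uniqueness is Lemma \ref{lem:Unique}.
\end{proof}

\section{Gluing endo-permutation modules}\label{sect:Gluing}

We keep the notation $P$, $K$, $Z$, $M$. In this section we solve the gluing problem
for $D(P)$ at all subgroups that meet $M$ nontrivially, and then calculate what is
left. Let
\[
\cC=\{C\le P\mid |C|=p,\ C\not\le M\},\qquad
\cQ=\{Q\le M\mid Q\ne1,\ Q\cap K=1\},
\]
and let $[\cC]$ be a set of representatives for the conjugacy classes in $\cC$. The
subgroups $H$ with $H\cap M=1$ are the trivial subgroup and the members of $\cC$.

We use two observations. First, let $u$ be a gluing datum, and let $Q=H\cap N\ne1$
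for some $N\nor P$. Then $N_P(H)\le N_P(Q)$, so (ii) says that
\begin{equation}\label{eqn:Determined}
u_H=\defres^{W_P(Q)}_{W_P(H)}u_Q .
\end{equation}
Second, let $Q\in\cQ$ and $QK\le N\le N_P(Q)$. Then $QK/Q\cong C_p\times C_p$ is
normal in $N/Q$, so Lemmas \ref{lem:Unique} and \ref{lem:Lift} apply to $N/Q$. For
$Q\le H\le N$ we have $H\cap QK=Q(H\cap K)$. Thus a function on $N/Q$ is normalized
with respect to $QK/Q$ exactly when it vanishes at those $H$ with $H\cap K\ne1$.

\begin{pro}\label{pro:Glue}
For every gluing datum $u$ for $D(P)$, there is $d\in D(P)$ such that $d_H=u_H$
whenever $H\cap M\ne1$.
\end{pro}

\begin{proof}
By Lemma \ref{lem:AlongK} we may assume that $u_A=0$ for $1\ne A\le K$. By
\eqref{eqn:Determined}, we then have $u_H=0$ whenever $H\cap K\ne1$. Let $Q\in\cQ$.
For $1\ne A\le K$, condition (ii) shows that $(u_Q)_{QA/Q}$ is a restriction of
$u_{QA}=0$. By Lemma \ref{lem:Lift}, $u_Q=\Psi(\varphi_Q)$ for a unique normalized
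$\varphi_Q\in B^*(W_P(Q))$. Define
\[
f(H)=\begin{cases}\varphi_{H\cap M}(H)&\text{if }H\cap M\in\cQ,\\
0&\text{otherwise.}\end{cases}
\]
By (i) and the uniqueness of the $\varphi_Q$, this is a superclass function on $P$.
It is normalized because $K\le M$.

We claim that $f(H)=\varphi_Q(H)$ whenever $Q\in\cQ$ and $Q\le H\le N_P(Q)$. If
$H\cap K\ne1$, both sides are zero. Otherwise $S=H\cap M$ lies in $\cQ$ and
$Q\nor S$. The group $N=N_P(Q,S)$ contains both $H$ and $K$. The functions
$\varphi_Q$ and $\varphi_S$ restrict to normalized functions on $N/S$, and by (ii)
these have the same image in $D(N/S)$. They are equal by Lemma \ref{lem:Unique}, so
$\varphi_Q(H)=\varphi_S(H)=f(H)$.

Put $d=\Psi(f)$. The claim gives $d_Q=u_Q$ for $Q\in\cQ$. As $f$ is normalized, we
also have $d_H=0=u_H$ when $H\cap K\ne1$. Any other subgroup $H$ with $H\cap M\ne1$
has $H\cap M\in\cQ$, and then $d_H=u_H$ by \eqref{eqn:Determined}.
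\end{proof}

The next lemma measures the freedom in the choice of $d$.

\begin{lem}\label{lem:Support}
The map $\Psi$ is an isomorphism from the group of superclass functions supported
on $\{1\}\cup\cC$ to the group
\[
\{d\in D(P)\mid d_H=0\text{ whenever }H\cap M\ne1\}.
\]
For such a function $f$ and for $C\in\cC$, we have
$\Psi(f)_C=f(C)\,\Omega_{W_P(C)}$.
\end{lem}

\begin{proof}
If $f$ is supported on $\{1\}\cup\cC$, then $f$ is normalized, $f_H=0$ whenever
$H\cap M\ne1$, and $f_C=f(C)\delta_1$ for $C\in\cC$. Note that $W_P(C)\ne1$, since
it contains the image of $Z$. By Lemma \ref{lem:Unique}, only surjectivity remains
to be proved.

Given $d$, let $f$ be its normalized lift (Lemma \ref{lem:Lift}). For $Q\in\cQ$,
the function $f_Q$ is a normalized lift of $d_Q=0$, so $f_Q=0$. If $H\cap M\ne1$,
then either $H\cap K\ne1$, or $Q=H\cap M\in\cQ$ and $f(H)=f_Q(H)$. In both cases
$f(H)=0$.
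\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Formula}]
Take $P=G$, and let $\Gamma$ be the group of gluing data supported on $\cC$. For a
family $u$ supported on $\cC$, condition (ii) says only that $(u_C)_{H/C}=0$ for
$C\in\cC$ and $C<H\le N_G(C)$, that is, $u_C\in T(W_G(C))$. Since $N_G(C)$ acts
trivially on $D(W_G(C))$, condition (i) gives
\[
\Gamma\cong\bigoplus_{C\in[\cC]}T(W_G(C)).
\]
By Proposition \ref{pro:Glue}, the map $\Gamma\to\obs(D(G))$ is surjective. By
Lemma \ref{lem:Support}, its kernel is
$\bigoplus_{C\in[\cC]}\langle\Omega_{W_G(C)}\rangle$.
\end{proof}

The same lemma calculates the summands. For $P$ noncyclic, let $\nu(P)$ be the
number of $C\in[\cC]$ such that $W_P(C)$ is cyclic. For $P$ cyclic, put $\nu(P)=0$.

\begin{lem}\label{lem:T}
For every nontrivial $p$-group $P$, we have
$T(P)/\langle\Omega_P\rangle\cong(2\Zz)^{\nu(P)}$.
\end{lem}

\begin{proof}
Suppose that $P$ is cyclic, and let $Z$ be its subgroup of order $p$. If
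$\Psi(f)\in T(P)$, then $f_Z\in C_b(P/Z)$, and $f-\infl_{P/Z}^Pf_Z$ is a multiple
of $\delta_1$. Hence $T(P)=\langle\Omega_P\rangle$.

Suppose that $P$ is noncyclic. Lemma \ref{lem:Support} identifies $T(P)$ with the
group of superclass functions $f$ supported on $\{1\}\cup\cC$ such that
$f(C)\,\Omega_{W_P(C)}=0$ for all $C\in\cC$. It identifies $\Omega_P$ with
$\delta_1$. For a nontrivial $p$-group $W$, apply \eqref{eqn:BS1} and
\eqref{eqn:BS2} to the multiples of $\delta_1$. This shows that $\Omega_W$ has
order $2$ if $W$ is cyclic, and infinite order otherwise. So $f(1)$ is arbitrary,
$f(C)$ is an arbitrary even integer if $W_P(C)$ is cyclic, and $f(C)=0$ for the
other $C$.
\end{proof}

\section{The orbit space of elementary abelian subgroups}\label{sect:Orbit}

In this section we show that the cohomology of the orbit space
$\cO(P)=\cA_{\ge2}(P)/P$ decomposes over the same set $[\cC]$. We identify a poset
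with its realization. Cohomology is integral, and the reduced cohomology of the
empty space is $\Zz$, in degree $-1$. Recall that comparable equivariant maps of
posets are equivariantly homotopic. Recall also that the cohomology of the orbit
space of a poset is calculated by invariant cochains, since an element that
stabilizes a chain fixes each of its terms.

\begin{pro}\label{pro:Orbit}
If $P$ is noncyclic, then for all $n\ge0$,
\[
\widetilde H^n(\cO(P))\cong\bigoplus_{C\in[\cC]}\widetilde H^{n-1}\bigl(\cO(W_P(C))\bigr).
\]
\end{pro}

\begin{proof}
For $Z\le L\le P$, let $X(L)$ be the poset of elementary abelian subgroups of $L$
that properly contain $Z$. The map $E\mapsto EZ$ shows that
$X(L)/L\simeq\cO(L)$. Put $X=X(P)$ and $Y=\{E\in X\mid E\cap M\ne Z\}$. The
inequalities
\[
E\ge E\cap M\le(E\cap M)K\ge K
\]
contract $Y$ equivariantly, so $\widetilde H^n(\cO(P))\cong H^n(X/P,Y/P)$. The
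elements of $X-Y$ have order $p^2$, so they are minimal in $X$. A chain not
contained in $Y$ therefore consists of one $E\in X-Y$ and a possibly empty chain in
$X_{>E}$. Splitting the invariant relative cochains according to $E$ gives
\[
H^n(X/P,Y/P)\cong\bigoplus_{E}\widetilde H^{n-1}\bigl(X_{>E}/N_P(E)\bigr),
\]
where $E$ runs over $X-Y$ up to conjugacy.

The elements of $X-Y$ are the subgroups $E=Z\times C$ with $C\in\cC$. The group $K$
normalizes $E$ but not $C$, so it is transitive on the $p$ complements of $Z$ in
$E$. Hence $C\mapsto ZC$ is a bijection on conjugacy classes, and
$N_P(E)=KN_P(C)$. Since $P=CM$, we have
\[
N_P(C)=C_P(C)=C\times L,\qquad\text{where }L=C_M(C)\cong W_P(C).
\]
The map $E'\mapsto E'\cap M$ is an $N_P(E)$-equivariant isomorphism
$X_{>E}\to X(L)$, whose inverse is multiplication by $C$. Both $K$ and $C$
centralize $L$, so $X_{>E}/N_P(E)\cong X(L)/L\simeq\cO(W_P(C))$.
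\end{proof}

We can now complete the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:Dade}]
If $G$ is cyclic, then $\cO(G)$ is empty. Also $\obs(D(G))=0$: this is clear for
$G=1$, and otherwise a gluing datum $u$ is the image of $\infl_{G/Z}^Gu_Z$, where
$Z$ is the subgroup of order $p$. So assume that $G$ is noncyclic.

The space $\cO(W)$ is empty exactly when $W$ is cyclic. Hence Proposition
\ref{pro:Orbit} with $n=0$ gives $\widetilde H^0(\cO(P))\cong\Zz^{\nu(P)}$ for
noncyclic $P$, and this holds trivially for cyclic $P$. Proposition \ref{pro:Orbit}
with $n=1$ now gives the first of the isomorphisms
\[
H^1(\cO(G))\cong\bigoplus_{C\in[\cC]}\Zz^{\nu(W_G(C))},\qquad
\obs(D(G))\cong\bigoplus_{C\in[\cC]}(2\Zz)^{\nu(W_G(C))},
\]
and Theorem \ref{thm:Formula} and Lemma \ref{lem:T} give the second. Together they
embed $\obs(D(G))$ in $H^1(\cO(G))$ with image $2H^1(\cO(G))$. By the long exact
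sequence for the coefficients $0\to\Zz\to\Zz\to\Zz/2\to0$, this image is the kernel
of reduction modulo $2$.
\end{proof}

The embedding is constructed after choosing $K$ and the analogous subgroups of the
groups $W_G(C)$. We do not assert that it agrees with the map defined in
\cite{Bouc-Glue}.

\begin{ex}
Let $G$ be extraspecial of order $p^5$ and exponent $p$. The classes in $\cC$
correspond to the $p^3$ lines of $G/Z$ outside the hyperplane $M/Z$. Each group
$W_G(C)$ is extraspecial of order $p^3$ and exponent $p$, so $\nu(W_G(C))=p$. Hence
$\obs(D(G))$ is free abelian of rank $p^4$, in agreement with
\cite[Section 6]{Bouc-Glue}. \qed
\end{ex}

\begin{thebibliography}{99}

\bibitem{Alperin} J.~L. Alperin, \emph{A construction of endo-permutation modules},
J. Group Theory \textbf{4} (2001), 3--10.

\bibitem{Bouc-Glue} S. Bouc, \emph{Gluing endo-permutation modules},
J. Group Theory \textbf{12} (2009); arXiv:0809.0493.

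\bibitem{Bouc-Book} S. Bouc, \emph{Biset functors for finite groups}, Lecture Notes
in Mathematics, vol. 1990, Springer, 2010.

\bibitem{BT-Glue} S. Bouc and J. Th\'evenaz, \emph{Gluing torsion endo-permutation
modules}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 477--501.

\bibitem{BT-Poset} S. Bouc and J. Th\'evenaz, \emph{The poset of elementary abelian
subgroups of rank at least $2$}, in Guido's Book of Conjectures, Monogr. Enseign.
Math. \textbf{40}, Geneva, 2008.

\bibitem{BY} S. Bouc and E. Yal\c c\i n, \emph{Borel--Smith functions and the Dade
group}, J. Algebra \textbf{311} (2007), 821--839.

\bibitem{CT} J.~F. Carlson and J. Th\'evenaz, \emph{The classification of
endo-trivial modules}, Invent. Math. \textbf{158} (2004), 389--411.

\bibitem{Coskun} O. Co\c skun, \emph{Gluing Borel--Smith functions and the group of
endo-trivial modules}, Bull. Lond. Math. Soc. \textbf{43} (2011); arXiv:1103.4688.

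\bibitem{CY} O. Co\c skun and E. Yal\c c\i n, \emph{Obstructions for gluing biset
functors}, J. Algebra (2019), doi:10.1016/j.jalgebra.2019.05.026; arXiv:1807.01107.
Numbering refers to the arXiv version.

\bibitem{Gorenstein} D. Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, New York,
1980.

\bibitem{HTW} I. Hambleton, L.~R. Taylor, and E.~B. Williams, \emph{Detection
theorems for $K$-theory and $L$-theory}, J. Pure Appl. Algebra \textbf{63} (1990),
247--299.

\end{thebibliography}

\end{document}
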